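\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Derivatives of characteristic polynomials]{Zeros of derivatives of characteristic polynomials of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Rourke conjectured that, for many random matrix ensembles, the critical points of the characteristic polynomial are distributed like the eigenvalues. We prove this for two large classes of $n\times n$ matrices of norm $e^{o(n)}$. The first consists of an arbitrary matrix plus noise with independent entries, which may be discrete, sparse, heavy tailed, or as small as $e^{-o(n)}$. The second consists of a deterministic matrix times a Haar distributed element of a compact classical group. No assumption is made on the limiting spectral measure, and the conclusion holds for all derivatives of order $o(n)$. When the norm and the noise are of polynomial size, smooth linear statistics of eigenvalues and critical points differ by only $O(\log n)$. We also find the limiting zero distribution of the $\lfloor tn\rfloor$-th derivative. All of these results follow from one estimate: with overwhelming probability, the best Cauchy bound for every derivative is sharp up to a polynomial factor at most points.
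\end{abstract}

\maketitle

\section{Introduction}

If a polynomial has only real zeros, then by Rolle's theorem every interval contains as many critical points as zeros, up to an error of one. In the complex plane, the Gauss--Lucas theorem confines the critical points to the convex hull of the zeros, but says nothing about their distribution. The zeros of $z^n-1$ fill the unit circle, while all its critical points are at the origin. Pemantle and Rivin \cite{PR} asked whether randomness rules out such behavior.

For a polynomial $p$ of degree $n$ and $0\le k<n$, let $\mu_p^{(k)}$ be the probability measure that gives mass $1/(n-k)$ to each zero of $p^{(k)}$, counted with multiplicity, and let $\mu_p:=\mu_p^{(0)}$. When $p(z)=\det(zI-M)$ we write $\mu_M^{(k)}$ and $\mu_M$. Convergence of probability measures always means weak convergence.

\begin{theorem}[Kabluchko \cite{K}]
If the zeros of $p_n$ are $n$ independent samples from an arbitrary probability measure $\mu$ on $\C$, then $\mu^{(1)}_{p_n}\to\mu$ in probability.
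\end{theorem}

After work of several authors (see \cite{BLR,ANP}), Zhu \cite{Z} extended this to derivatives of any order $o(n)$. O'Rourke took up the case where the zeros are the eigenvalues of a random matrix, and so are strongly dependent.

\begin{theorem}[O'Rourke \cite{O}]\label{thm:O}
For Haar distributed $M_n$ in $\Or(n)$, $\SO(n)$, $\U(n)$ or $\Sp(n)$, the measures $\mu^{(1)}_{M_n}$ tend in probability to normalized arclength on the unit circle.
\end{theorem}

He conjectured \cite[Section 2.4]{O} that the critical points follow the eigenvalues for many other ensembles. Known cases include nearly Hermitian matrices \cite{OWood} and certain Coulomb gases \cite{BLR}. A deterministic theorem of Totik \cite{T} covers limits whose support is compact and has connected complement, such as the circular law. For general limits no deterministic theorem is possible, as $z^n-1$ shows.

Derivatives of order proportional to $n$ do change the distribution. For rotationally invariant $\mu$, the change was predicted in \cite{OS,HK} and related to free probability in \cite{COR}. Write $F(r):=\mu(|\lambda|\le r)$ and $F^{-1}(x):=\inf\{r\ge0:F(r)\ge x\}$.

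\begin{theorem}[O'Rourke \cite{O2}; see also Jalowy \cite{J}]\label{thm:iid}
Let the zeros of $p_n$ be $n$ independent samples from a rotationally invariant $\mu$ with $\int\log(1+|\lambda|)\,d\mu<\infty$, and let $k_n/n\to t\in(0,1)$. Then $\mu_{p_n}^{(k_n)}$ converges in probability to the law of
\begin{equation}\label{eq:radial}
F^{-1}(\xi)\,(1-t/\xi)\,e^{i\theta},
\end{equation}
where $\xi$ and $\theta$ are independent and uniform on $(t,1)$ and $[0,2\pi)$.
\end{theorem}

The proofs in \cite{O2,J} use the independence of the zeros, and the extension to characteristic polynomials is raised as a question in \cite{O2}.

\section{Main Results}

We prove the conjecture of \cite{O}, and answer the question of \cite{O2}, for two general classes of random matrices. The limiting spectral measure is arbitrary, and the proof needs neither a local law nor a bound on the least singular value.

\subsection{The random matrix models}

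Fix $\alpha\in(0,1)$ throughout. For even $n$, let $J$ be the standard symplectic matrix, so that $\Sp(n)=\{U\in\U(n):U^{\mathrm T}JU=J\}$. Call $A$ \emph{quaternionic} if $A^*=J^{-1}A^{\mathrm T}J$.

\begin{definition}[Admissible matrices]\label{def:adm}
Let $H\ge n\ge2$. An $n\times n$ random matrix $M$ is \emph{$H$-admissible} if it has one of the following forms.
\begin{enumerate}[(I)]
\item $M=A+B_1XB_2$. Here $A,B_1,B_2$ are deterministic, $\|B_j\|,\|B_j^{-1}\|\le H$, and $X$ has independent complex entries with
\begin{equation}\label{eq:nondeg}
\Prob\bigl(|X_{ij}-X_{ij}'|\ge 1/H\bigr)\ge q:=n^{\alpha-1}\qquad\text{for all }i,j,
\end{equation}
where $X'$ is an independent copy of $X$.
\item $M=UA$. Here $U$ is Haar distributed on $\U(n)$, $\Or(n)$, $\SO(n)$ or $\Sp(n)$, and $A$ is any deterministic matrix that is respectively complex, real, real or quaternionic.
\end{enumerate}
A sequence $(M_n)$ is \emph{admissible with limit $\mu$} if, for large $n$, the $n\times n$ matrix $M_n$ is $H_n$-admissible with $\log H_n=o(n)$, and almost surely $\|M_n\|\le H_n$ for large $n$ and $\mu_{M_n}\to\mu$. The probability measure $\mu$ may be random.
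\end{definition}

Class (I) contains matrices with iid entries, including heavy tailed ones \cite{BCC}, and adjacency matrices of directed Erd\H{o}s--R\'enyi graphs of mean degree $n^{\alpha}$. It also contains all their deterministic deformations, such as Toeplitz matrices with small noise \cite{BPZ}. Class (II) contains, up to similarity, the single ring ensembles \cite{GKZ}. The constants below are uniform over both classes. By conditioning, $A$, $B_1$ and $B_2$ may therefore be random, as long as they are independent of $X$ or $U$.

\subsection{Critical points and derivatives of order $o(n)$}

\begin{theorem}\label{thm:small}
If $(M_n)$ is admissible with limit $\mu$ and $1\le k_n=o(n)$, then $\mu_{M_n}^{(k_n)}\to\mu$ almost surely.
\end{theorem}

The eigenvalues of Haar matrices equidistribute almost surely \cite{MM}, so Theorem~\ref{thm:O} is the case $A=I$, $k_n=1$ of class (II). The next theorem is a substitute for interlacing in the plane. By an \emph{$H$-disk} we mean a disk whose radius lies in $[1/H,H]$ and whose center has modulus at most $H$.

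\begin{theorem}\label{thm:interlace}
For each $\kappa>0$ there is $C=C(\alpha,\kappa)$ with the following property. Let $M$ be $H$-admissible, and let $D$ be an $H$-disk of radius $r$. With probability at least $1-Cn^{-\kappa}$, either $\|M\|>H$, or
$$\left|n\int\varphi\,d\mu_M-(n-k)\int\varphi\,d\mu_M^{(k)}\right|\le C\,r^2\|\Delta\varphi\|_\infty\,k\log H$$
for all $1\le k<n$ and all $C^2$ functions $\varphi$ supported in $D$.
\end{theorem}

For example, let $H$ be a power of $n$. If a given disk contains $N$ eigenvalues, then the concentric disk of twice the radius contains at least $N-C\log n$ critical points, and vice versa. For independent zeros, an estimate of this kind is due to O'Rourke and Williams \cite{OW}.

\subsection{Derivatives of proportional order}

A \emph{loop around $z$} is a closed curve in $\C\setminus\{z\}$ with nonzero winding number about $z$. For a probability measure $\mu$ and $0\le t<1$, put
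\begin{equation}\label{eq:V}
u(w):=\int\log\frac{|w-\lambda|}{\max(1,|\lambda|)}\,d\mu(\lambda),\qquad
V_t(z):=\inf_\gamma\max_{w\in\gamma}\bigl(u(w)-t\log|w-z|\bigr),
\end{equation}
where $\gamma$ runs over the loops around $z$.

\begin{theorem}\label{thm:flow}
Let $(M_n)$ be admissible with limit $\mu$, and let $k_n\ge1$ satisfy $k_n/n\to t\in[0,1)$. Almost surely, the distribution $\mu_t:=\frac1{2\pi(1-t)}\Delta V_t$ is a probability measure and $\mu_{M_n}^{(k_n)}\to\mu_t$.
\end{theorem}

\begin{corollary}\label{cor:radial}
If moreover $\mu$ is rotationally invariant and $t>0$, then $\mu_t$ is the law of \eqref{eq:radial}.
\end{corollary}

For instance, let $X_n$ have iid entries of mean zero and variance one. By the circular law \cite{TV}, the sequence $X_n/\sqrt n$ is admissible with $H_n=n^2$, and $\mu_t$ is the law of $(\xi-t)\xi^{-1/2}e^{i\theta}$.

\begin{remark}
Suppose only that $\Prob(\|M_n\|\le H_n)\to1$ and that $\mu_{M_n}\to\mu$ in probability. Passing to subsequences shows that Theorems~\ref{thm:small} and~\ref{thm:flow} then hold in probability.
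\end{remark}

\subsection{Cauchy's estimate is sharp}

For a monic polynomial $p$ of degree $n$, put $f_j:=p^{(j)}/j!$. For $1\le k<n$, define
$$m_k(z):=\inf_\gamma\max_{w\in\gamma}\frac{|p(w)|}{|w-z|^k},$$
again over the loops around $z$. Apart from a factor that accounts for the length of the contour, this is the best bound for $|f_k(z)|$ that Cauchy's formula can give. For $z^n-1$ the bound is off by an exponential factor near the origin. Our main estimate, from which all the results above follow, says that this does not happen for random matrices.

\begin{theorem}\label{thm:main}
For each $\kappa>0$ there is $C=C(\alpha,\kappa)$ with the following property. Let $p$ be the characteristic polynomial of an $H$-admissible matrix $M$, and let $D$ be an $H$-disk. With probability at least $1-Cn^{-\kappa}$, either $\|M\|>H$, or
$$\frac1{|D|}\int_D\bigl|\log|f_k(z)|-\log m_k(z)\bigr|\,d^2z\le C\log H\qquad\text{for all }1\le k<n.$$
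\end{theorem}

The idea is as follows. The gradient of $f_k(z)$ with respect to $M$ is, up to transposition, a polynomial in $M$. Its eigenvalues are therefore explicit, however far $M$ is from being normal. If $f_k(z)$ is much smaller than $m_k(z)$, a contour integral shows that some of these eigenvalues are much larger than $f_k(z)$. A random function is unlikely to be much smaller than its gradient. For discrete entries this last step is delicate, since the Littlewood--Offord inequality gives at best $n^{-1/2}$. We reach $n^{-\kappa}$ by treating several consecutive derivatives together.

\subsection{Discussion and open problems}

We do not claim that the minimax expression \eqref{eq:V} is new. Its radial form appears in \cite{O2}. Hall and Vu \cite{HV} use a contour minimax for the heat flow of deterministic polynomials, when $\mu$ has a Lipschitz Cauchy transform. According to \cite{HV}, a preprint of Chandler \cite{Ch}, which we have not seen, applies contour methods to repeated differentiation. Our contribution is to show that random matrices attain the minimax, for every $\mu$ and with logarithmic error. The following examples show that this is a property of the model, and that the assumptions on the noise cannot be weakened much.

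\emph{The condition $\log H_n=o(n)$ is optimal.} Let $M$ be the cyclic shift plus any matrix of norm at most $e^{-cn}$, and fix $e^{-c}<r<1$. The eigenvalues are exponentially close to the unit circle, and on $|z|\le r$ we have
$$\frac{p'(z)}{p(z)}=\tr(zI-M)^{-1}=\frac{nz^{n-1}}{z^n-1}+O(ne^{-cn}).$$
By Rouch\'e's theorem, all critical points lie in $|z|<r$ for large $n$.

\emph{The sparsity exponent is optimal.} Let $A$ be the diagonal matrix of the $n$-th roots of unity, and let $X$ have iid Bernoulli entries of mean $1/(2n)$. The graph of $X$ has on average at most $\sum_{l\ge1}2^{-l}/l=\log2$ directed cycles. With probability at least $1-\log 2$ it has none, and then $\det(zI-A-X)=z^n-1$.

\emph{Corollary~\ref{cor:radial} fails for uniform permutation matrices.} With probability bounded below there is a cycle longer than $3n/4$. The coefficients of $p$ with indices in $[n/4,3n/4]$ then vanish, so the $\lfloor n/2\rfloor$-th derivative has at least $n/4$ zeros at the origin.

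We do not know whether $nq\to\infty$ suffices in \eqref{eq:nondeg}. Nor do we know whether Theorem~\ref{thm:small} holds for all matrices of norm $e^{o(n)}$ with exchangeable rows.

\subsection{Organization}

Section~\ref{sec:apps} derives Theorems~\ref{thm:small}, \ref{thm:interlace} and~\ref{thm:flow} and Corollary~\ref{cor:radial} from Theorem~\ref{thm:main}. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a deterministic lemma and a probabilistic lemma. These are proved in Sections~\ref{sec:det} and~\ref{sec:prob}.

\subsection{Notation}

The zeros of $p$ are $\lambda_1,\dots,\lambda_n$. Vectors carry the Euclidean norm and matrices the operator norm, and $x\cdot y:=\sum x_jy_j$. We write $[x]_s$ for the $s$-th largest of the numbers $|x_j|$. Constants $C$ may change from line to line. They depend only on $\alpha$, $\kappa$ and the integer $R$ introduced in Section~\ref{sec:main}. We write
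$$a\preceq b\quad\text{if }a\le H^Cb,\qquad\qquad x=\OO(b)\quad\text{if }\|x\|\preceq b.$$
These relations absorb constants and fixed powers of $n$, and they are unchanged when $H$ is replaced by a fixed power of $H$.

We will twice use circular projection. Given $w_0\in\C$, the polynomial $\tilde p(x):=\prod_i(x-|\lambda_i-w_0|)$ satisfies
\begin{equation}\label{eq:proj}
|\tilde p(0)|=|p(w_0)|,\qquad |\tilde p(|w-w_0|)|\le|p(w)|\quad(w\in\C).
\end{equation}

\section{Proof of Theorems \ref{thm:small}, \ref{thm:interlace}, \ref{thm:flow} and Corollary \ref{cor:radial}}\label{sec:apps}

In this section we assume Theorem~\ref{thm:main}. The two lemmas proved here are deterministic and do not depend on it.

\subsection{Proof of Theorem \ref{thm:interlace}}

\begin{lemma}\label{lem:basic}
Let $\gamma$ be a loop around $z$, and let $\rho:=\max_{w\in\gamma}|w-z|$. Then $\gamma$ has diameter at least $\rho$, and
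\begin{equation}\label{eq:cap}
\max_\gamma|p|\ge|p(z)|,\qquad \max_\gamma|p|\ge8^{-n}\prod_i\max(\rho,|z-\lambda_i|).
\end{equation}
If $0<d\le|z-\lambda_i|\le L$ for all $i$, then
\begin{equation}\label{eq:mk}
(8L)^{-k}|p(z)|\le m_k(z)\le2(2n/d)^k|p(z)|.
\end{equation}
\end{lemma}

\begin{proof}
The loop meets every ray from $z$, which gives the bound on the diameter. The first inequality in \eqref{eq:cap} is the maximum principle.

The continuum $\gamma$ has capacity at least $\rho/4$. Its equilibrium measure $\nu$ therefore satisfies $\int\log|w-\lambda|\,d\nu(w)\ge\log(\rho/4)$ for every $\lambda$ \cite[Theorems 3.3.4 and 5.3.2]{Ra}. If $|z-\lambda|\ge2\rho$, the same integral is at least $\log(|z-\lambda|/2)$. Summing over the zeros proves the second inequality.

For the lower bound in \eqref{eq:mk}, use the first inequality in \eqref{eq:cap} when $\rho\le8L$. When $\rho>8L$, the second gives
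$$\rho^{-k}\max_\gamma|p|\ge8^{-k}(\rho/8)^{n-k}\ge(8L)^{-k}L^n\ge(8L)^{-k}|p(z)|.$$
For the upper bound, use the circle of radius $d/(2n)$ about $z$.
\end{proof}

Let $D$ be an $H$-disk. The $\delta$-neighborhood of a set of $N$ points occupies a proportion at most $NH^2\delta^2$ of $D$. Hence, if $d(z):=\min_i|z-\lambda_i|$, the mean of $\log_+(1/d)$ over $D$ is at most $C\log H$. When $\|M\|\le H$, we may take $L=3H$ in \eqref{eq:mk}. The mean of $\bigl|\log m_k-\log|p|\bigr|$ over $D$ is then at most $Ck\log H$. Theorem~\ref{thm:interlace} now follows from Theorem~\ref{thm:main} and the identity
$$n\int\varphi\,d\mu_M-(n-k)\int\varphi\,d\mu_M^{(k)}=\frac1{2\pi}\int\Delta\varphi\,\bigl(\log|p|-\log|f_k|\bigr)\,d^2z.$$

\subsection{Proof of Theorems \ref{thm:small} and \ref{thm:flow}}

The function $u$ is subharmonic. The maximum principle and upper semicontinuity give $V_0=u$, so $\mu_0=\mu$. It is thus enough to prove Theorem~\ref{thm:flow}.

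Let $p_n$ be the characteristic polynomial of $M_n$, and form $f_{k_n}$ and $m_{k_n}$ from $p_n$. Put $t_n:=k_n/n$ and $s_n:=\int\log\max(1,|\lambda|)\,d\mu_{p_n}$, and define
$$u_n:=\tfrac1n\log|p_n|-s_n,\qquad v_n:=\tfrac1n\log|f_{k_n}|-s_n,\qquad W_n:=\tfrac1n\log m_{k_n}-s_n.$$
Apply Theorem~\ref{thm:main} with $\kappa=2$ to the disks of integer radius about the origin. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:close}
v_n-W_n\longrightarrow0\quad\text{in }L^1_{\mathrm{loc}}.
\end{equation}
Fix an outcome for which \eqref{eq:close} holds and $\mu_{p_n}\to\mu$. The rest of the argument is deterministic.

Let $h(w,\lambda)$ be the integrand in \eqref{eq:V}. For each disk $D$, the map $\lambda\mapsto h(\cdot,\lambda)$ is bounded and continuous from $\C$ to $L^1(D)$. Hence $u_n\to u$ in $L^1_{\mathrm{loc}}$. Fix $a\in(t,1)$, and choose $R_0\ge1$ so that, for large $n$, at least $an$ zeros of $p_n$ lie in $|\lambda|<R_0$.

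\begin{lemma}\label{lem:cont}
If $u_n(z)\to u(z)>-\infty$ along a subsequence, then $W_n(z)\to V_t(z)$ along that subsequence.
\end{lemma}

\begin{proof}
Hartogs' lemma \cite[Theorem 4.1.9]{Ho}, applied on a fixed loop, gives $\limsup W_n(z)\le V_t(z)$. Conversely, suppose that $W_n(z)<c$ along a further subsequence. We must show that $V_t(z)\le c$.

Choose loops $\gamma_n$ around $z$ on which $u_n(w)\le c+t_n\log|w-z|$, and let $\rho_n:=\max_{\gamma_n}|w-z|$. If $\rho_n\ge R_0$, the second inequality in \eqref{eq:cap} gives
$$a\log(\rho_n/R_0)-\log(1+|z|)-\log8\le c+t_n\log\rho_n.$$
Since $a>t$, the $\rho_n$ are bounded. The first inequality in \eqref{eq:cap} gives $u_n(z)\le c+t_n\log\rho_n$. If $t=0$, we conclude that $V_0(z)=u(z)\le c$. If $t>0$, we conclude that $\rho_n\ge2r$ for some $r>0$ and all large $n$, and we continue as follows.

Let $w_*$ be a subsequential limit of points $w_n\in\gamma_n$. Let $0<\delta<\min(r,1/8)$ and $|w-w_*|<\delta^2$. For large $n$ in this subsequence, $\gamma_n$ meets every circle about $w$ with radius in $[2\delta^2,\delta]$. By Chebyshev's growth bound \cite[Chapter 5]{BE}, a polynomial of degree $n$ that is bounded by $1$ on this interval is bounded at $0$ by
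$$\Bigl(\frac{1+\sqrt{2\delta}}{1-\sqrt{2\delta}}\Bigr)^n\le e^{Cn\sqrt\delta}.$$
Using \eqref{eq:proj} with center $w$, we obtain
$$u_n(w)\le c+t_n\log(|w_*-z|+2\delta)+C\sqrt\delta.$$
Average over $w$, let $n\to\infty$, apply the sub-mean value inequality, and let $\delta\to0$. This gives $u(w_*)\le c+t\log|w_*-z|$. In particular $w_*\ne z$.

For every $\eta>0$, the open set $\{w\ne z:u(w)-t\log|w-z|<c+\eta\}$ thus contains all such limit points. It therefore contains $\gamma_n$ for large $n$, and so $V_t(z)\le c+\eta$.
\end{proof}

Cauchy's estimate on a circle of radius one gives $v_n(z)\le\log(2+|z|)$. For a lower bound, let $I$ index $k_n$ of the zeros in $|\lambda|<R_0$. By \eqref{eq:cap},
$$W_n(z)\ge-\log(8R_0)+\frac1n\sum_{i\notin I}h(z,\lambda_i).$$
For $\rho\ge R_0$, the mean of $h(\cdot,\lambda)$ over $|z|=\rho$ is nonnegative, and it is at least $\log(\rho/R_0)$ when $|\lambda|<R_0$. By \eqref{eq:close}, the mean of $v_n$ over $\rho\le|z|\le2\rho$ is therefore at least
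\begin{equation}\label{eq:growth}
(a-t)\log(\rho/R_0)-\log(8R_0)-o(1).
\end{equation}

The subharmonic functions $v_n$ are thus precompact in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Ho}. By \eqref{eq:close} and Lemma~\ref{lem:cont}, every subsequence has a further subsequence that converges to $V_t$ almost everywhere. So $v_n\to V_t$ in $L^1_{\mathrm{loc}}$, and $V_t$ agrees almost everywhere with a subharmonic function.

Taking Laplacians, we see that $(1-t_n)\mu_{p_n}^{(k_n)}$ converges vaguely to $\frac1{2\pi}\Delta V_t$, whose mass is therefore at most $1-t$. By \eqref{eq:growth} and Jensen's formula, its mass is at least $a-t$. Letting $a\to1$ shows that $\mu_t$ is a probability measure, and hence that the convergence is weak. \qed

\subsection{Proof of Corollary \ref{cor:radial}}

Now $u$ and $V_t$ are radial, and $u(s)-u(1)=\int_1^sF(x)\,dx/x$. Let $r>0$. Every loop around $r$ meets $(r,\infty)$. On the circle $|w|=s>r$, the function $u(w)-t\log|w-r|$ is largest at $w=s$. Hence
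$$V_t(r)=\min_{s>r}\bigl(u(s)-t\log(s-r)\bigr).$$
This function is nondecreasing in $r$. It therefore agrees for all $r>0$ with its subharmonic version, which is continuous there.

Let $s$ be a minimizer, and put $x_0:=ts/(s-r)$, so that $r=s(1-t/x_0)$. The one-sided derivatives at $s$ give $F(s-)\le x_0\le F(s)$. For almost every $r$ the function $V_t$ is differentiable, and
$$(1-t)\,\mu_t(|z|\le r)=rV_t'(r)=\frac{tr}{s-r}=x_0-t.$$
On the other hand, $F^{-1}(x)(1-t/x)$ is less than $r$ for $t<x<x_0$ and greater than $r$ for $x_0<x<1$. The modulus of \eqref{eq:radial} thus has the same distribution function. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $z\in\C$ and abbreviate $f_j=f_j(z)$. Define polynomials $b_j$, $j\ge0$, by
$$\frac{p(w)-p(x)}{w-x}=\sum_{j\ge0}b_j(x)(w-z)^j,\qquad\text{that is,}\qquad b_j(x)=\sum_{l>j}f_l\,(x-z)^{l-j-1}.$$
They satisfy
\begin{equation}\label{eq:rec}
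b_{j-1}(x)=(x-z)b_j(x)+f_j,\qquad\qquad \sum_ib_j(\lambda_i)=(j+1)f_{j+1}.
\end{equation}
The second identity follows from $p'(w)=\sum_ip(w)/(w-\lambda_i)$. If $p$ is the characteristic polynomial of $M$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:adj}
\adj(wI-M)=\sum_{j\ge0}N_j\,(w-z)^j,\qquad N_j:=b_j(M).
\end{equation}
Given $1\le k<n$, an integer $R\ge1$ and a polynomial $Q$, put
$$K:=k+R,\qquad \eps:=\max_{k\le j\le K+1}|f_j|,\qquad \beta(Q):=\max_i|Q(\lambda_i)b_K(\lambda_i)|.$$

\begin{lemma}[Deterministic estimate]\label{lem:det}
Let $H\ge n$, and let $Q$ be monic of degree at most $R$. Suppose that all zeros of $p$ and $Q$ lie in the annulus $1/H\le|w-z|\le H$. Then
$$|f_k|\preceq m_k(z)\preceq\eps+\beta(Q),$$
with exponents that depend only on $R$.
\end{lemma}

\begin{lemma}[Probabilistic estimate]\label{lem:prob}
For each $\kappa>0$ there is $R=R(\alpha,\kappa)$ such that the following holds for every $H$-admissible $M$. There is a random set $\mathcal Z$ of at most $n+3$ points of modulus at most $\|M\|$, containing the spectrum, with this property. For each $|z|\le2H$ and $1\le k<n$, with probability at least $1-Cn^{-\kappa}$, either $\|M\|>H$, or some monic $Q$ of degree at most $R$ with zeros in $\mathcal Z$ satisfies $\beta(Q)\preceq\eps$.
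\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event $\|M\|\le H$, and apply Lemma~\ref{lem:prob} with $\kappa+3$ in place of $\kappa$. Let $D_1$ be the set of $z\in D$ at which its conclusion fails for some $k$. By Fubini's theorem and Markov's inequality, $|D_1|\le n^{-2}|D|$ outside an event of probability $Cn^{-\kappa}$. Let $D_2$ be the set of $z\in D$ within distance $H^{-3}$ of $\mathcal Z$ or of a zero of one of $f_1,\dots,f_{n-1}$. There are at most $3n^2$ such centers, so $|D_2|\le3n^{-2}|D|$.

Let $z\in D\setminus(D_1\cup D_2)$. Then
$$|f_{k+j}(z)|\le|f_k^{(j)}(z)|\le(nH^3)^j|f_k(z)|,$$
so $\eps\preceq|f_k(z)|$. Lemma~\ref{lem:det}, with $H^3$ in place of $H$, gives $|f_k(z)|\preceq m_k(z)\preceq|f_k(z)|$. The integrand in Theorem~\ref{thm:main} is therefore at most $C\log H$ at $z$.

It remains to bound the integral over $D_1\cup D_2$. By the Gauss--Lucas theorem, the zeros of $f_k$ have modulus at most $H$. For $|\zeta|\le H$, the mean of $\log^2|z-\zeta|$ over $D$ is at most $C\log^2H$. Also
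$$(24H)^{-n}|p|\le m_k\le(3H+1)^n\quad\text{almost everywhere on }D,$$
by \eqref{eq:mk} and by using a circle of radius one. Hence $\log|f_k|$ and $\log m_k$ have root mean square at most $Cn\log H$ on $D$. By the Cauchy--Schwarz inequality, $D_1\cup D_2$ contributes at most $C\log H$ to the mean.
\end{proof}

\section{Proof of Lemma \ref{lem:det}}\label{sec:det}

Translate so that $z=0$. Write $g(w):=p(w)/w^k$ and $m:=m_k(0)$, which is positive by \eqref{eq:mk}.

\subsection{Contours of polynomial length}

Put $r_0:=1/(2nH)$ and $r_1:=2nH$. The ratio $|p(w)/p(0)|$ lies in $[1/2,2]$ for $|w|\le r_0$, and so does $|p(w)/w^n|$ for $|w|\ge r_1$. Bounding $m$ by means of the circles of radii $r_0$ and $r_1$, we get
\begin{equation}\label{eq:ends}
|g(w)|\ge\frac{m\,r_0}{4|w|}\quad(0<|w|\le r_0),\qquad\qquad |g(w)|\ge\frac{m|w|}{4r_1}\quad(|w|\ge r_1).
\end{equation}

For $0<c\le2m$, let $E_c:=\{w\ne0:|g(w)|\le c\}$. Let $E_c'$ be the union of $E_c$ and the zero set of $Q$. Take a square grid of mesh
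$$\delta:=\frac{r_0}{300(R+1)n^3},$$
and let $G_c$ be the union of the closed grid squares at distance at most $\delta$ from $E_c'$. Every point of $G_c$ is within $3\delta$ of $E_c'$. By \eqref{eq:ends}, $G_c$ lies in the annulus $r_0/10\le|w|\le9r_1$.

\begin{lemma}\label{lem:thick}
On every loop around $0$ that is contained in $G_c$, we have $|g|\le6c$.
\end{lemma}

\begin{proof}
Let $w_0$ be on the loop, and put $r:=|w_0|/n\ge r_0/(10n)$. The loop meets the ray from $0$ opposite to $w_0$, so it meets every circle about $w_0$ of radius at most $r$. Each $x\in[0,r]$ is therefore within $3\delta$ of $|w-w_0|$ for some $w\in E_c'$. Since $Q$ has at most $R$ zeros, every subinterval of $[0,r]$ of length $7(R+1)\delta$ contains a number $|w-w_0|$ with $w\in E_c$. At such a number, \eqref{eq:proj} gives
$$|\tilde p|\le c(|w_0|+r)^k\le ec|w_0|^k.$$
Let $\Lambda:=\max_{[0,r]}|\tilde p|$. Markov's inequality for polynomials \cite[Chapter 5]{BE} gives $|\tilde p'|\le2n^2\Lambda/r$ on $[0,r]$. Thus
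$$\Lambda\le ec|w_0|^k+14(R+1)\delta n^2\Lambda/r\le ec|w_0|^k+\Lambda/2,$$
and $|p(w_0)|\le\Lambda\le6c|w_0|^k$.
\end{proof}

Let $\Omega_c$ be the component of $\C\setminus G_c$ that contains $0$. Suppose that $\Omega_c$ is bounded. Its closure is then a finite union of grid squares. The oriented boundary of this union consists of distinct grid edges in $G_c$, and has winding number one about $0$. Split it into closed paths and discard those of winding number zero. We are left with loops around $0$ in $G_c$ whose winding numbers add up to one and whose total length is $\OO(1)$.

First take $c=2m$. Then $E_c$ contains a loop around $0$, so $\Omega_c$ is bounded. Integrating $g(w)/w$ over the loops just constructed, and using Lemma~\ref{lem:thick}, we get $|f_k|\preceq m$. This is the first assertion of Lemma~\ref{lem:det}.

Next take $c=m/7$. By Lemma~\ref{lem:thick} and the definition of $m$, the set $G_c$ contains no loop around $0$. So $\Omega_c$ is unbounded. Joining the centers of distinct adjacent squares, we obtain a path in $\Omega_c\cap\{|w|\le10r_1\}$ of length $\OO(1)$ from $0$ to the circle $|w|=10r_1$. Continue it radially to infinity, and call the result $\Gamma$. On $\Gamma$ we have $|g|\ge m/7$, and $\Gamma$ stays at distance at least $\delta$ from the zeros of $p$ and $Q$.

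\subsection{Integration along $\Gamma$}

Let $T(w):=\sum_{j\le k}f_jw^j$. We claim that
\begin{equation}\label{eq:identity}
\Bigl(\frac Tp\Bigr)'=\frac Sg,\qquad\text{where }S(w):=\sum_i\frac{\lambda_ib_k(\lambda_i)}{w-\lambda_i}.
\end{equation}
Indeed, the rational function $g\,(T/p)'=w^{-k}(T'-Tp'/p)$ vanishes at infinity. It is regular at $0$, because $T/p=1+O(w^{k+1})$. Its poles are simple, and each $\lambda_i$ contributes the residue $-\lambda_i^{-k}T(\lambda_i)=\lambda_ib_k(\lambda_i)$. This proves \eqref{eq:identity}. Since $T/p$ equals $1$ at the origin and $0$ at infinity,
\begin{equation}\label{eq:one}
1\le\int_\Gamma\frac{|S(w)|}{|g(w)|}\,|dw|.
\end{equation}

We now estimate $S$. By the two identities in \eqref{eq:rec}, for $0\le a\le R$,
\begin{equation}\label{eq:moments}
\lambda_i^ab_K(\lambda_i)=b_{K-a}(\lambda_i)+\OO(\eps),\qquad\qquad\sum_i\lambda_i^ab_K(\lambda_i)=\OO(\eps).
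\end{equation}
Let $|w|\le10r_1$, with $w$ at distance at least $\delta$ from the zeros of $p$ and $Q$. Write
$$\frac{x^{R+1}}{w-x}=P_w(x)+\frac{w^{R+1}}{Q(w)}\,\frac{Q(x)}{w-x},$$
where
$$P_w(x):=\frac{x^{R+1}-w^{R+1}}{w-x}+\frac{w^{R+1}}{Q(w)}\,\frac{Q(w)-Q(x)}{w-x}$$
is a polynomial in $x$ of degree at most $R$ with coefficients $\OO(1)$. By \eqref{eq:moments},
$$S(w)=\sum_i\frac{\lambda_i^{R+1}b_K(\lambda_i)}{w-\lambda_i}+\OO(\eps)
=\frac{w^{R+1}}{Q(w)}\sum_i\frac{Q(\lambda_i)b_K(\lambda_i)}{w-\lambda_i}+\OO(\eps).$$
Thus $|S(w)|\preceq\eps+\beta(Q)$.

This bound holds on the bounded part of $\Gamma$ and on the whole circle $|w|=10r_1$. The maximum principle, applied to $wS(w)$ outside that circle, gives $|S(w)|\preceq(\eps+\beta(Q))/|w|$ there. Insert these bounds in \eqref{eq:one}, using \eqref{eq:ends} on the radial part of $\Gamma$. We obtain $m\preceq\eps+\beta(Q)$. \qed

\section{Proof of Lemma \ref{lem:prob}}\label{sec:prob}

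We may assume that $n$ is large in terms of $\alpha$ and $\kappa$. We use the same $R\ge4$ for both classes; it is fixed in \eqref{eq:params} below.

\subsection{Two estimates for independent entries}

The first estimate shows that a few applications of the matrix spread any vector over a positive proportion of the coordinates. It plays the role of the bound for compressible vectors in \cite{RV}. Since $H$ may be very large, we use the symmetrization argument of \cite{VC} in place of nets.

\begin{lemma}\label{lem:spread}
There is an absolute constant $c_0\in(0,1/2)$ with the following property. Put $s_*:=\lfloor c_0n\rfloor$ and $\ell:=\lceil3/\alpha\rceil$. Let $X$ have independent entries satisfying \eqref{eq:nondeg}, and let $B$ be deterministic with $\|B^{-1}\|\le H$. With probability at least $1-Cn^{-\kappa}$, either $\|X\|>H^2$, or
$$\|x\|\preceq\max_{0\le a\le\ell}\,[(BX)^ax]_{s_*}\qquad\text{for all }x\in\C^n.$$
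\end{lemma}

\begin{proof}
Let $1\le s\le s_*$ and $s':=\min(s\lfloor n^{\alpha/2}\rfloor,s_*)$. Consider pairs $(x,y)$ of vectors, each with at most $s'$ nonzero coordinates, such that $[x]_s=1$. Say that the $i$-th row $X_i$ \emph{detects} the pair if $|X_i\cdot x-(B^{-1}y)_i|\ge1/(2H)$.

A given row detects a given pair with probability at least $\omega:=\min(1,qs)/4$. To see this, generate each entry by drawing two independent copies and choosing one with a fair coin. With probability at least $1-(1-q)^s\ge2\omega$, the two copies differ by at least $1/H$ at some $j$ with $|x_j|\ge1$. At least one outcome of that coin then leads to detection.

Let $\mathcal F$ be the event that some pair is detected by no row of $X$. Given $X$ and such a pair, Chebyshev's inequality shows that, with probability at least $1/2$, the pair is detected by at least $\omega n/2$ rows of an independent copy $X'$. So $\Prob(\mathcal F)\le2\Prob(\mathcal F')$, where $\mathcal F'$ is the event that some pair is detected by no row of $X$ and by at least $\omega n/2$ rows of $X'$.

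Now exchange $X_i$ and $X_i'$ with probability $1/2$, independently for each $i$. This preserves the joint law. Condition on the $2n$ rows before the exchange. For fixed supports of $x$ and $y$, the set of detecting rows is determined by the signs of $2n$ real quadratic polynomials in $4s'$ real variables. By Warren's bound, in the form given in \cite{PoR}, there are at most $(Cn/s')^{4s'}$ sign patterns, with $C$ absolute. Counting the supports as well, there are at most $(Cn/s')^{6s'}$ possible sets of detecting rows. Each of them produces $\mathcal F'$ with probability at most $2^{-\omega n/2}$. Hence
$$\Prob(\mathcal F)\le2(Cn/s')^{6s'}2^{-\omega n/2}.$$
If $qs\le1$, then $\omega n=sn^\alpha/4$ while $s'\le sn^{\alpha/2}$. If $qs>1$, then $\omega n=n/4$ while $s'\le c_0n$. For small $c_0$ and large $n$, we get $\Prob(\mathcal F)\le2^{1-n^\alpha/16}$ in both cases.

Suppose that $\mathcal F$ occurs for no $s$, and that $\|X\|\le H^2$. Let $x$ be arbitrary and put $y:=BXx$, so that $Xx-B^{-1}y=0$. Let $\hat x,\hat y$ be obtained by keeping only the $s'$ largest coordinates of $x,y$. By homogeneity,
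$$\frac{[x]_s}{2H}\le\|X\hat x-B^{-1}\hat y\|\le H^2\sqrt n\,\bigl([x]_{s'}+[y]_{s'}\bigr).$$
Thus $[x]_s\preceq\max([x]_{s'},[BXx]_{s'})$. Iterate, starting from $\|x\|\le\sqrt n\,[x]_1$. We reach $s_*$ in at most $\ell$ steps.
\end{proof}

The second estimate is a version of Hal\'asz's inequality \cite{Ha}. We include the proof in order to track the dependence on $q$.

\begin{lemma}\label{lem:halasz}
Let $V$ be a complex $d\times n$ matrix with columns $V_j$. Suppose that $s\ge d$ and that $[\theta^{\mathrm T}V]_s\ge\tau>0$ for all unit vectors $\theta\in\C^d$. Let $\xi_1,\dots,\xi_n$ be independent random variables, each satisfying \eqref{eq:nondeg}. Then
$$\sup_{y\in\C^d}\Prob\Bigl(\Bigl\|\sum_j\xi_jV_j-y\Bigr\|\le\tau/H\Bigr)\le C_d\,(qs)^{-d/2}.$$
\end{lemma}

\begin{proof}
Scale so that $\tau=H$. After fewer than $s$ columns are deleted, we still have $\max_j|\theta\cdot V_j|\ge H$ for every unit $\theta$. Among the remaining columns, choose $d$ whose determinant has the largest modulus. By Cramer's rule, every remaining column is a combination of these with coefficients of modulus at most one. The chosen columns therefore form a matrix whose least singular value is at least $H/\sqrt d$. In this way we find $h:=\lfloor s/d\rfloor$ disjoint sets of $d$ columns with this property.

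By Esseen's inequality \cite[Lemma 7.17]{TVbook}, the probability is at most
$$C_d\int_{\|\theta\|\le1}\prod_j\bigl|\E\,e^{i\Re(\xi_j\theta\cdot V_j)}\bigr|\,d\theta.$$
Let $\zeta_j$ have the law of $\xi_j-\xi_j'$ conditioned to have modulus at least $1/H$. Since $x\le e^{-(1-x^2)/2}$, the $j$-th factor is at most
$$\exp\Bigl(-\frac q2\,\E\bigl(1-\cos\Re(\zeta_j\theta\cdot V_j)\bigr)\Bigr).$$
Apply H\"older's inequality over the $h$ sets, and then Jensen's inequality. It remains to bound
$$\int_{\|\theta\|\le1}\exp\Bigl(-\frac{qh}2\sum_{j\in I}\bigl(1-\cos\Re(\zeta_j\theta\cdot V_j)\bigr)\Bigr)d\theta,$$
where $I$ is one of the sets and the $\zeta_j$ are now fixed numbers with $|\zeta_j|\ge1/H$.

The linear map $\theta\mapsto(\zeta_j\theta\cdot V_j)_{j\in I}$ has an inverse of norm at most $\sqrt d$. The integrand is therefore periodic under a lattice whose cells have diameter at most $C_d$. Its mean over a cell is at most $C_d(qh)^{-d/2}$. Covering the unit ball by cells completes the proof.
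\end{proof}

\subsection{Matrices of class (I)}

Let $\mathcal Z$ be the spectrum. The quantities $\eps$ and $\beta(Q)$ depend on $M$ only through its characteristic polynomial, and
$$B_2(M-zI)B_2^{-1}=B_2B_1\bigl(X+B_1^{-1}(A-zI)B_2^{-1}\bigr).$$
Condition \eqref{eq:nondeg} is not affected by adding a deterministic matrix to $X$. After replacing $H$ by $H^5$, we may therefore assume that
$$z=0,\qquad M=BX,\qquad\|B\|,\|B^{-1}\|\le H.$$
With $c_0,s_*,\ell$ as in Lemma~\ref{lem:spread}, put
\begin{equation}\label{eq:params}
d:=\lceil2(\kappa+1)/\alpha\rceil,\qquad r:=(\ell+1)d,\qquad R:=\lceil2r/c_0\rceil,\qquad s:=\lfloor s_*/r\rfloor.
\end{equation}
Let $\mathcal P$ be the space of polynomials $P(x)=\sum_{a<r}P_ax^a$, with the Euclidean norm on the coefficients.

\medskip
\emph{Step 1: conditioning on all rows but one.} For $1\le i\le n$ and $P\in\mathcal P$, define
$$v_i(P):=\sum_{a<r}P_aN_{K-a}Be_i,\qquad
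\tau_i:=\max_{\dim\Theta=d}\ \min_{P\in\Theta,\ \|P\|=1}[v_i(P)]_s,$$
where $\Theta$ runs over subspaces of $\mathcal P$. We have
$$\adj(wI-M)B=\det(B)\,\adj(wB^{-1}-X).$$
The $i$-th column of this matrix does not involve the row $X_i$. By \eqref{eq:adj}, neither do the vectors $N_jBe_i$, nor does $\tau_i$. Compare coefficients in the $(i,i)$ entry of the identity
$$(wB^{-1}-X)\adj(wI-M)B=p(w)I.$$
This gives
\begin{equation}\label{eq:linear}
\sum_{a<r}P_af_{K-a}=y_i(P)-X_i\cdot v_i(P),
\end{equation}
where $y_i(P)$ does not involve $X_i$ either.

Condition on the other rows, and suppose that $\tau_i>0$. Let $P$ run through an orthonormal basis of a subspace that attains $\tau_i$. The left sides of \eqref{eq:linear} form a vector of norm at most $\sqrt r\,\eps$. Apply Lemma~\ref{lem:halasz} to the matrix with rows $v_i(P)$. It shows that $\tau_i\le H\sqrt r\,\eps$, except with probability $Cn^{-\alpha d/2}\le Cn^{-\kappa-1}$.

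Discarding an event of probability $Cn^{-\kappa}$, we may now assume that $\tau_i\preceq\eps$ for all $i$, and that the conclusion of Lemma~\ref{lem:spread} holds for both $BX$ and $B^{\mathrm T}X^{\mathrm T}$. We also assume that $\|M\|\le H$, so that $\|X\|\le H^2$. The remaining steps are deterministic.

\medskip
\emph{Step 2: each column of $N_KB$ is nearly annihilated by a polynomial in $M$.} We claim that for every $i$ there is $P\in\mathcal P$ with
\begin{equation}\label{eq:annihilate}
\|P\|=1,\qquad\|P(M)N_KBe_i\|\preceq\eps.
\end{equation}
Every $d$-dimensional subspace of $\mathcal P$ contains a unit vector $P$ with $[v_i(P)]_s\le\tau_i$. We can therefore choose $r-d+1$ orthonormal vectors with this property, one after another. Their span $\Theta_0$ has codimension $d-1$. Since $r(s-1)<s_*$, every unit $P\in\Theta_0$ satisfies $[v_i(P)]_{s_*}\le\sqrt r\,\tau_i$.

Consider polynomials $P$ of degree less than $r-\ell$. Requiring $x^aP\in\Theta_0$ for all $0\le a\le\ell$ imposes $(\ell+1)(d-1)<r-\ell$ linear conditions, so there is a solution with $\|P\|=1$. By \eqref{eq:rec}, $M^jN_K=N_{K-j}+\OO(\eps)$ for $j<r$. Hence
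$$M^aP(M)N_KBe_i=v_i(x^aP)+\OO(\eps)\qquad(0\le a\le\ell).$$
The $s_*$-th largest coordinate of each of these vectors is thus $\OO(\eps)$, and Lemma~\ref{lem:spread} gives \eqref{eq:annihilate}.

\medskip
\emph{Step 3: the choice of $Q$.} If $b_K$ is nonzero at no more than $R$ distinct eigenvalues, let $Q$ vanish at those eigenvalues. Then $\beta(Q)=0$. Otherwise, choose eigenvalues $\eta_0,\dots,\eta_R$ that maximize
$$\prod_a|b_K(\eta_a)|\prod_{a<a'}|\eta_a-\eta_{a'}|.$$
They are distinct. Put $Q_a(x):=\prod_{a'\ne a}(x-\eta_{a'})$. By maximality,
$$\beta(Q_a)=|Q_a(\eta_a)b_K(\eta_a)|.$$
We show that one of these $R+1$ numbers is $\OO(\eps)$.

Choose left eigenvectors $y_a^{\mathrm T}M=\eta_ay_a^{\mathrm T}$ such that $x_a:=B^{\mathrm T}y_a$ has norm one. Then $\|y_a\|\le H$ and $B^{\mathrm T}X^{\mathrm T}x_a=\eta_ax_a$. As $|\eta_a|\le H$, Lemma~\ref{lem:spread} gives $1\preceq[x_a]_{s_*}$. Since $(R+1)s_*\ge rn$, there are an index $i$ and a set $I$ of $r$ values of $a$ such that $1\preceq|x_a(i)|$ for all $a\in I$.

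Take $P$ as in \eqref{eq:annihilate} for this $i$. From
$$y_a^{\mathrm T}P(M)N_KBe_i=P(\eta_a)b_K(\eta_a)x_a(i)$$
we get $|P(\eta_a)b_K(\eta_a)|\preceq\eps$ for all $a\in I$. Lagrange interpolation at these $r$ points gives
$$1=\|P\|\preceq\max_{a\in I}\frac{|P(\eta_a)|}{\prod_{a'\in I\setminus\{a\}}|\eta_a-\eta_{a'}|}.$$
For an $a$ that attains the maximum, we have $|Q_a(\eta_a)|\preceq|P(\eta_a)|$. Therefore $\beta(Q_a)\preceq\eps$, which proves Lemma~\ref{lem:prob} for class (I).

\subsection{Matrices of class (II)}

Let $\mathfrak g$ be the Lie algebra of the group. It has a basis of at most $n^2$ skew-Hermitian matrices $Z$, orthogonal for the Hilbert--Schmidt inner product, each of rank at most four and with eigenvalues in $\{0,\pm i\}$. Indeed, over the real numbers, complex numbers or quaternions, take $E_{ab}-E_{ba}$, $\iota(E_{ab}+E_{ba})$ and $\iota E_{aa}$, where $a<b$ and $\iota$ runs over the standard imaginary units.

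Fix such a $Z$, and let $j\in\{K-1,K\}$. Let $\phi(\theta)$ be the value of $f_j(z)$ for the matrix $e^{\theta Z}M$. In an eigenbasis of $Z$, at most four rows of $M$ are multiplied by $e^{\pm i\theta}$. So $\phi$ is a trigonometric polynomial of degree at most four. Factoring it shows that $|\phi'|>\Lambda|\phi|$ only on a subset of $[0,2\pi]$ of measure at most $C/\Lambda$. By the invariance of Haar measure,
$$\Prob\bigl(|\phi'(0)|>\Lambda|\phi(0)|\bigr)\le C/\Lambda.$$
By \eqref{eq:adj}, $\phi'(0)=-\tr(ZY_j)$, where $Y_j:=MN_j$. Take $\Lambda=n^{\kappa+2}$ and sum over the basis. Outside an event of probability $Cn^{-\kappa}$, the orthogonal projections of $Y_{K-1}$ and $Y_K$ onto $\mathfrak g+i\mathfrak g$ are $\OO(\eps)$. Assume this from now on, and assume that $\|M\|\le H$.

For $\U(n)$, the space $\mathfrak g+i\mathfrak g$ contains all matrices. Thus $\|Y_K\|\preceq\eps$, and the eigenvalues $\lambda_ib_K(\lambda_i)$ of $Y_K$ are $\OO(\eps)$. We take $Q(x)=x$, and let $\mathcal Z$ consist of the spectrum and $0$.

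For the other groups, put $Y^\dagger:=Y^{\mathrm T}$ in the orthogonal cases and $Y^\dagger:=J^{-1}Y^{\mathrm T}J$ in the symplectic case. Then $M^\dagger=M^*$, and the projection onto $\mathfrak g+i\mathfrak g$ is $Y\mapsto(Y-Y^\dagger)/2$. By \eqref{eq:rec}, $MY_K=Y_{K-1}+zY_K+\OO(\eps)$. So $Y^\dagger=Y+\OO(\eps)$ holds both for $Y=Y_K$ and for $Y=MY_K$. Since $M$ commutes with $Y_K$,
$$MY_K=(Y_KM)^\dagger+\OO(\eps)=M^*Y_K+\OO(\eps).$$
Apply this to a unit eigenvector $x$ of $M$ with eigenvalue $\lambda\ne0$. We get
\begin{equation}\label{eq:defect}
|\lambda b_K(\lambda)|\,\delta\preceq\eps,\qquad\text{where }\delta:=\|M^*x-\lambda x\|.
\end{equation}

It remains to bound $\delta$ from below. The real or quaternionic polar decomposition of $A$ gives $M=WP$. Here $P\ge0$ is deterministic, and $W$ is uniformly distributed on $\Sp(n)$, on $\Or(n)$, or on one component of $\Or(n)$. On each component, apart from at most one fixed eigenvalue at each of $\pm1$, the eigenvalue angles of $W$ have intensity at most $Cn$ \cite[Chapter 3]{Me}. Discarding an event of probability $Cn^{-\kappa}$, we may assume that, for each sign $\sigma=\pm1$, at most one eigenvalue of $W$ (counted with multiplicity) is within $n^{-\kappa-1}$ of $\sigma$.

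Let $x_\sigma$ be a unit eigenvector of $W$, chosen measurably, for an eigenvalue nearest to $\sigma$. Put $c_\sigma:=\langle Mx_\sigma,x_\sigma\rangle$. Let $\mathcal Z$ consist of the spectrum of $M$ together with $0$, $c_1$ and $c_{-1}$. This set does not depend on $z$ or $k$.

Since $\langle M^*x-\lambda x,x\rangle=\bar\lambda-\lambda$, we have $|\lambda-\bar\lambda|\le\delta$, and so $\|M^*x-\bar\lambda x\|\le2\delta$. Next,
$$(P+|\lambda|)(P-|\lambda|)x=(M^*M-|\lambda|^2)x=\lambda(M^*x-\bar\lambda x).$$
Hence $\|(P-|\lambda|)x\|\le2\delta$, that is, $\|\lambda x-|\lambda|Wx\|\le2\delta$. Choose $\sigma$ with $\bigl|\lambda-\sigma|\lambda|\bigr|\le|\lambda-\bar\lambda|$. Then
$$|\lambda|\,\|(W-\sigma)x\|\le3\delta.$$
Let $x^\perp$ be the component of $x$ orthogonal to $x_\sigma$. As $W$ is normal, we have $\|x^\perp\|\le n^{\kappa+1}\|(W-\sigma)x\|$. Also
$$|\lambda-c_\sigma|=|\langle Mx,x\rangle-\langle Mx_\sigma,x_\sigma\rangle|\le4H\|x^\perp\|.$$
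Thus $|\lambda|\,|\lambda-c_\sigma|\preceq\delta$. Together with \eqref{eq:defect}, this gives $\beta(Q)\preceq\eps$ for
$$Q(x):=x^2(x-c_1)(x-c_{-1}).$$
The proof of Lemma~\ref{lem:prob}, and with it that of Theorem~\ref{thm:main}, is complete. \qed

\end{document}
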